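\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ulim}{\omega\text{-}\lim}

\title[Torsion subgroups and linear escape]{Torsion subgroups and linear escape\\ in CAT(0) geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Hou, Izeki, Ji, Karlsson and Wu that a CAT(0) group has no infinite torsion subgroup. It compares two estimates of how far a word of length $n$ can move a point.

First, if the elements of a finitely generated group of isometries have bounded order, this distance is $o(n)$. Second, for an infinite finitely generated subgroup of a CAT(0) group it grows linearly in $n$.

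Both estimates are derived directly from the CAT(0) inequality, without random walks, ultralimits, the boundary at infinity or linear groups. As a supplement, we recover the same authors' theorem on groups of bounded exponent.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
A finite group of isometries of a complete CAT(0) space fixes a point. How far this extends to groups whose elements merely have finite order is the form that the Burnside problem takes in nonpositive curvature. Its best known instance concerns \emph{CAT(0) groups}, the groups acting properly and cocompactly by isometries on a proper CAT(0) space. Here an action is \emph{proper} if, for each point $y$ and each bounded set $A$, only finitely many group elements send $y$ into $A$.

\begin{thm}[{\cite[Theorem 1.1]{HIJKW}}]\label{thm:main}
Let $\Delta$ be a CAT(0) group and let $\Gamma\le\Delta$ be a subgroup all of whose elements have finite order. Then $\Gamma$ is finite.
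\end{thm}

Swenson \cite{Swenson} treated the case $\Gamma=\Delta$, and the general case became known as his question. For trees, cube complexes and two-dimensional complexes it was answered by Serre \cite{Serre}, Sageev \cite{Sageev} and Norin--Osajda--Przytycki \cite{NOP}. The full statement was proved in 2026 by Hou, Izeki, Ji, Karlsson and Wu. Our purpose is to give a simpler proof.

Let $\Gamma$ be a group with a finite generating set $S=S^{-1}$ containing the identity, acting by isometries on a complete CAT(0) space $Y$. Given a base point $x\in Y$, put
\[
 |g|=d(x,gx),\qquad M_n=\max_{g\in S^n}|g|,\qquad
 L_\infty(S)=\lim_{n\to\infty}\frac{M_n}{n}.
\]
The limit exists by subadditivity and does not depend on $x$. It is the \emph{asymptotic joint displacement} of Breuillard and Fujiwara \cite{BF}.

Let $\ell$ denote word length, and let $\mu(g)$ be proportional to $(2\,\#S)^{-\ell(g)}$, with total mass $1$. What matters is that $\mu$ is symmetric, that it is positive on \emph{every} element of $\Gamma$, and that $\sum\mu(g)\ell(g)^2<\infty$. The \emph{energy} of a point $y\in Y$ is
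\[
 E(y)=\sum_{g\in\Gamma}\mu(g)\,d(y,gy)^2 .
\]
Since $d(y,gy)\le\ell(g)\max_{s\in S}d(y,sy)$, the series converges uniformly on bounded sets, and $E$ is continuous. We deduce Theorem \ref{thm:main} from the following pair of estimates.

\begin{thm}\label{thm:escape}
Let $\Gamma$, $S$ and $Y$ be as above.
\begin{itemize}
\item[(1)] If $Y$ is proper, $E$ attains its minimum, and $\Gamma$ has no global fixed point, then $L_\infty(S)>0$.
\item[(2)] If the elements of $\Gamma$ have bounded order, then $L_\infty(S)=0$.
\end{itemize}
\end{thm}

\subsection{A corollary}
With a few standard tools added, the same argument yields the second main theorem of \cite{HIJKW}. A space has \emph{bounded geometry} if for all $r>\varepsilon>0$ the $\varepsilon$-separated subsets of its balls of radius $r$ have uniformly bounded cardinality. Dimension means geometric dimension, as in \cite{CL}.

\begin{cor}[{\cite[Theorem 1.2]{HIJKW}}]\label{cor:exponent}
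Let a finitely generated group $\Gamma$ of bounded exponent act by isometries on a complete CAT(0) space $Y$.
\begin{itemize}
\item[(1)] If $Y$ has bounded geometry and the action is proper, then $\Gamma$ is finite.
\item[(2)] If $Y$ is finite-dimensional, then $\Gamma$ fixes a point of $Y$.
\end{itemize}
\end{cor}

This is proved in subsection \ref{ssec:cor}, which is not needed for Theorem \ref{thm:main}. We do not address the results of \cite{HIJKW} on Kazhdan constants and amenable groups.

\subsection{Methods}
The original proof shows, by exchanging two blocks of a random walk, that bounded exponent forces zero drift. It then applies a deep theorem of Izeki \cite{Izeki}, by which an action with zero drift fixes a point at infinity or preserves a flat. Fixed points at infinity are removed by an iterated ultralimit construction, and flats are handled by Schur's theorem on linear torsion groups. Schillewaert \cite{Sch} has since replaced the geometric part of the block exchange by a midpoint inequality and weakened the hypothesis on orders, while keeping Izeki's theorem and the reduction at infinity.

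We work with the fastest words instead of random ones. The distinction matters already in Euclidean space, where a symmetric random walk has zero drift although suitable words escape linearly. As a result, flats and points at infinity never arise as separate cases, and Izeki's theorem is replaced by the brief compactness argument of Lemma \ref{lem:deadend}. In exchange we must show that \emph{all} words are slow when the orders are bounded. This is done by the pigeonhole principle in Lemma \ref{lem:key}.

Several ingredients are borrowed. Points of least energy are equivariant harmonic maps, which are central to \cite{Izeki,IK}, and Lemma \ref{lem:barycenter} is their familiar barycenter property combined with the variance inequality \cite{Sturm}. The count of good steps in Lemma \ref{lem:key} is the lemma of Pliss \cite{Pliss}. Combining such steps with uniform convexity is an idea of Karlsson and Margulis \cite{KM}. Producing an element of large order from a repetition along a geodesic goes back to Swenson \cite{Swenson}. The conjugation argument in subsection \ref{ssec:swenson} is standard, see \cite[II.6.10]{BH}, and is also used in \cite{HIJKW}. Finally, positivity of $L_\infty(S)$ in the absence of almost fixed points was shown for Euclidean spaces in \cite{BF}, and for finite-dimensional spaces, by way of Izeki's theorem, in \cite[Proposition 6.1]{HIJKW}.

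\section{CAT(0) geometry}

\subsection{Two standard facts}
The proof of Theorem \ref{thm:main} uses only the following two facts about a complete CAT(0) space $Y$. First, if $y_t$ is the point at fraction $t$ of the segment $[y_0,y_1]$, then comparison with the plane gives, for every $z\in Y$,
\begin{equation}\label{eq:CN}
 d(z,y_t)^2\le(1-t)\,d(z,y_0)^2+t\,d(z,y_1)^2-t(1-t)\,d(y_0,y_1)^2 .
\end{equation}
In particular $d(z,\cdot)$ is convex. Second, a nonempty bounded set lies in a unique closed ball of least radius \cite[II.2.7]{BH}. Consequently, a group of isometries with an orbit of diameter $D<\infty$ fixes a point within distance $D$ of each point of that orbit.

\subsection{Points of least energy}
In the rest of this section the base point $x$ is assumed to minimize $E$. Put
\[
 V(y)=\sum_{h\in\Gamma}\mu(h)\,d(y,hx)^2,\qquad\text{so that } V(x)=E(x).
\]

\begin{lem}\label{lem:barycenter}
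For every $w\in Y$ we have $V(w)\ge V(x)+d(x,w)^2$.
\end{lem}

\begin{proof}
Let $y\in Y$ and $h\in\Gamma$, and let $q$ be the midpoint of $[x,hx]$. Two applications of \eqref{eq:CN} give
\begin{align*}
 d(y,hy)^2&\le 2d(y,q)^2+2d(hy,q)^2\\
 &\le 2d(x,y)^2+d(y,hx)^2+d(y,h^{-1}x)^2-|h|^2 .
\end{align*}
Average over the symmetric measure $\mu$ and use $E(y)\ge E(x)$. This yields $V(x)\le V(y)+d(x,y)^2$. Now take $y$ at fraction $t>0$ of $[x,w]$. By \eqref{eq:CN},
\[
 V(x)\le(1-t)V(x)+tV(w)-t(1-t)\,d(x,w)^2+t^2d(x,w)^2 .
\]
Subtract $V(x)$, divide by $t$, and let $t\to0$.
\end{proof}

\subsection{Linear escape}
The next lemma says that the orbit of $x$ has no dead ends.

\begin{lem}\label{lem:deadend}
Suppose that $Y$ is proper and $\Gamma x$ is unbounded. Then there is an integer $k\ge1$ such that for every $g\in\Gamma$ some $h\in S^k$ satisfies $|gh|\ge|g|+1/k$.
\end{lem}

\begin{proof}
Suppose that for each $k$ the conclusion fails for some $g_k$. Put $z_k=g_k^{-1}x$ and $R_k=d(x,z_k)$. Then
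\begin{equation}\label{eq:deadend}
 d(z_k,hx)<R_k+1/k\qquad\text{for all }h\in S^k .
\end{equation}
It follows that $M_k<2R_k+1$, so $R_k\to\infty$. We consider only those $k$ with $R_k\ge1$.

Let $w_k$ be the point of $[x,z_k]$ at distance $1$ from $x$. For $h\in S^k$, inequality \eqref{eq:CN} with $t=1/R_k$ gives
\[
 d(w_k,hx)^2\le|h|^2+\frac{(R_k+1/k)^2}{R_k}-(R_k-1)\le|h|^2+1+\frac3k .
\]
As $Y$ is proper, the sequence $(w_k)$ has an accumulation point $w$. It satisfies $d(x,w)=1$ and
\[
 d(w,hx)^2\le|h|^2+1\qquad\text{for all }h\in\Gamma .
\]
Choose $k$ with $d(w,w_k)<1$. Then $d(w,z_k)<R_k$, so the last inequality is strict for $h=g_k^{-1}$. Since $\mu$ is everywhere positive, $V(w)<V(x)+1$. This contradicts Lemma \ref{lem:barycenter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}(1)]
There is no fixed point, so $\Gamma x$ is unbounded. Applying Lemma \ref{lem:deadend} $n$ times gives $M_{kn}\ge n/k$. Hence $L_\infty(S)\ge1/k^2$.
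\end{proof}

\section{Torsion groups acting on CAT(0) spaces}

\subsection{Overview}
A word that escapes at nearly full speed traces a nearly straight path. If the word is long, some letter occurs twice at well-aligned places. The element carrying the first occurrence to the second behaves like a translation, and cannot have small order.

To make this precise, fix an integer $N\ge1$ and choose $\theta\in(0,1)$ so close to $1$ that
\begin{equation}\label{eq:theta}
 2\sqrt{1-\theta^2}<\frac{\theta^2}{4N}.
\end{equation}
In the following lemma, $b$ and $c$ both lie almost in the direction of $z$ as seen from $a$.

\begin{lem}\label{lem:closer}
Let $m\ge2$, and let $a,b,c,z,p$ be points of a CAT(0) space such that
\begin{align*}
 d(a,b)&\le1, & d(b,z)&\le d(a,z)-\theta,\\
 d(a,c)&\le m, & d(c,z)&\le d(a,z)-\theta m .
\end{align*}
If $d(p,a)=d(p,c)\le Nm$, then $d(p,b)<d(p,a)$.
\end{lem}

\begin{proof}
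Let $c'$ be the point at fraction $1/m$ of $[a,c]$, and let $q$ be the midpoint of $[b,c']$. Then $d(a,c')\le1$. By convexity of $d(z,\cdot)$, first $c'$ and then $q$ lies within $d(a,z)-\theta$ of $z$. Hence $d(a,q)\ge\theta$, and \eqref{eq:CN} gives $\theta^2\le1-d(b,c')^2/4$. That is,
\[
 d(b,c')\le2\sqrt{1-\theta^2}.
\]
On the other hand $d(a,c)\ge\theta m$, so \eqref{eq:CN} gives
\[
 d(p,a)^2-d(p,c')^2\ge\theta^2(m-1)\ge\theta^2m/2 .
\]
Dividing by $d(p,a)+d(p,c')\le2Nm$, we obtain $d(p,c')\le d(p,a)-\theta^2/(4N)$. The triangle inequality and \eqref{eq:theta} finish the proof.
\end{proof}

\subsection{A key lemma}

\begin{lem}\label{lem:key}
Let $\Gamma$ act by isometries on a complete CAT(0) space with base point $x$, and suppose that every element of $\Gamma$ has order at most $N$. Let $T\subset\Gamma$ be a finite set with $|t|\le1$ for all $t\in T$. Then for all $t_1,\dots,t_n\in T$,
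\[
 |t_1\cdots t_n|\le\frac{1+\theta}{2}\,n+\#T .
\]
\end{lem}

\begin{proof}
Put $g_i=t_1\cdots t_i$ and $y_i=g_ix$ for $0\le i\le n$, so that $d(y_i,y_j)\le j-i$ for $i\le j$. Call the $i$th step, from $y_{i-1}$ to $y_i$, \emph{forward good} if
\[
 d(y_{i-1+m},y_n)\le d(y_{i-1},y_n)-\theta m\qquad\text{for }1\le m\le n-i+1,
\]
and \emph{backward good} if
\[
 d(y_{i-m},y_0)\le d(y_i,y_0)-\theta m\qquad\text{for }1\le m\le i .
\]
Let $F$ and $B$ be the numbers of forward good and backward good steps.

\smallskip
\emph{A fast word has many good steps.}
Travel from $y_0$ to $y_n$ by the following rule. At $y_{i-1}$, take the $i$th step if it is forward good; this reduces the distance to $y_n$ by at most $1$. Otherwise jump to a point $y_{i-1+m}$ that violates the definition; this reduces the distance by less than $\theta m$. Moves of the first kind occur at most $F$ times. Adding up, and arguing in the same way for the reversed path, we get
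\begin{equation}\label{eq:pliss}
 d(y_0,y_n)\le\theta n+(1-\theta)\min(F,B).
\end{equation}

\smallskip
\emph{Few steps are good in both directions.}
Suppose that steps $i$ and $j$ are good in both directions, that $t_i=t_j$, and that $m=j-i\ge2$. The element
\[
 g=g_jg_i^{-1}=g_{j-1}g_{i-1}^{-1}
\]
sends $y_{i-1}$ to $y_{j-1}$ and $y_i$ to $y_j$. It has order at most $N$ and moves $y_{i-1}$ by at most $m$, so the orbit $\langle g\rangle y_{i-1}$ has diameter at most $(N-1)m$. Thus $g$ fixes a point $p$ within $(N-1)m$ of $y_{i-1}$, and
\begin{equation}\label{eq:equal}
 d(p,y_{i-1})=d(p,y_{j-1})\le Nm,\qquad d(p,y_i)=d(p,y_j)\le Nm .
\end{equation}
Apply Lemma \ref{lem:closer} with $(a,b,c,z)=(y_{i-1},y_i,y_{j-1},y_n)$, and again with $(a,b,c,z)=(y_j,y_{j-1},y_i,y_0)$. We obtain
\[
 d(p,y_i)<d(p,y_{i-1})\qquad\text{and}\qquad d(p,y_{j-1})<d(p,y_j),
\]
which contradicts \eqref{eq:equal}.

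Therefore each letter of $T$ labels at most two steps that are good in both directions, and $F+B\le n+2\,\#T$. Substituting $\min(F,B)\le n/2+\#T$ in \eqref{eq:pliss} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escape}(2)]
Let $N$ bound the orders. We may assume that $x$ is not fixed by $\Gamma$, so that $M_k>0$ for $k\ge1$. Apply Lemma \ref{lem:key} to $T=S^k$ and the metric $d/M_k$. It gives
\[
 M_{kn}\le M_k\Bigl(\frac{1+\theta}{2}\,n+\#S^k\Bigr).
\]
Divide by $kn$, let $n\to\infty$, and then let $k\to\infty$. As $\theta$ depends only on $N$, we get $L_\infty(S)\le\frac{1+\theta}{2}L_\infty(S)$. Hence $L_\infty(S)=0$.
\end{proof}

\begin{rem}
The drift of a measure supported on $S$ is at most $L_\infty(S)$, so this strengthens \cite[Lemma 3.2]{HIJKW}. The bound on orders served only to find the point $p$. It can therefore be replaced by the hypothesis of \cite{Sch}, that every $g$ is elliptic and $d(y,\operatorname{Fix}g)\le C\,d(y,gy)$ for all $g$ and $y$.
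\end{rem}

\subsection{The answer to Swenson's question}\label{ssec:swenson}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ act properly and cocompactly on the proper CAT(0) space $Y$, and let $K$ be a compact set with $\Delta K=Y$. By properness of the action, each set
\[
 \Delta_r=\{g\in\Delta:\ d(y,gy)\le r\text{ for some }y\in K\}
\]
is finite. A subgroup with a fixed point is conjugate into $\Delta_0$, so it has at most $N=\#\Delta_0$ elements. In particular every element of $\Gamma$ has order at most $N$.

Assume first that $\Gamma$ is finitely generated, and choose $S$ as before. We check that $E$ attains its minimum. Let $(y_k)$ be a minimizing sequence, and choose $g_k\in\Delta$ with $g_ky_k\in K$. For $s\in S$ we have $d(y_k,sy_k)^2\le E(y_k)/\mu(s)$, so all the elements $g_ksg_k^{-1}$ lie in a single $\Delta_r$. After passing to a subsequence, $g_ksg_k^{-1}$ is independent of $k$ for each $s\in S$. Then $c_k=g_1^{-1}g_k$ centralizes $\Gamma$, and so $E(c_ky_k)=E(y_k)$. Thus $(c_ky_k)$ is a minimizing sequence in the compact set $g_1^{-1}K$, and the minimum is attained.

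By Theorem \ref{thm:escape}(2) we have $L_\infty(S)=0$. By Theorem \ref{thm:escape}(1), $\Gamma$ then fixes a point, so $\#\Gamma\le N$.

In general, any $N+1$ distinct elements of $\Gamma$ would generate a subgroup violating this bound. Hence $\#\Gamma\le N$ in all cases.
\end{proof}

\subsection{Proof of Corollary \ref{cor:exponent}}\label{ssec:cor}
Without cocompactness, we obtain a point of least energy by passing to an ultralimit, as in \cite{IK}. Let $Z=\ulim(\lambda_kY,y_k)$, where the energies $\lambda_k^2E(y_k)$ of the base points are bounded. Then $Z$ is a complete CAT(0) space on which $\Gamma$ acts. Since $\sum\mu(g)\ell(g)^2<\infty$, the energy of a point $\ulim z_k\in Z$ equals $\ulim\lambda_k^2E(z_k)$.

\subsubsection{Bounded geometry}
Take $\lambda_k=1$ and a minimizing sequence $(y_k)$. Bounded geometry makes $Z$ proper, and its base point minimizes the energy, with value $\inf_YE$. By Theorem \ref{thm:escape}, $\Gamma$ fixes a point of $Z$. Hence $\inf_YE=0$.

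We conclude as in \cite{HIJKW}, using the Margulis lemma of Breuillard, Green and Tao \cite[Corollary 11.17]{BGT}. It states that if every ball of radius $4$ in a metric space is covered by $A$ balls of radius $1$, then in any properly acting group of isometries, the elements moving a given point less than some $\varepsilon(A)>0$ generate a virtually nilpotent group. So the image of $\Gamma$ in $\operatorname{Isom}(Y)$ is virtually nilpotent. Being finitely generated and torsion, it is finite. The kernel is finite because the action is proper. \qed

\subsubsection{Finite dimension}
Let $\dim Y\le n$ with $n\ge1$, and suppose that there is no fixed point, so that $E>0$. For each $k\ge2$ there is a point $y_k$ such that
\[
 E(y)\ge(1-1/k)E(y_k)\qquad\text{whenever }d(y,y_k)\le k\sqrt{E(y_k)}.
\]
Indeed, otherwise iteration produces a sequence whose energies and step lengths decay geometrically, and its limit has energy zero. Take $\lambda_k=E(y_k)^{-1/2}$. On $Z$ the energy has minimum $1$, attained at the base point $x$, so $\Gamma x$ is unbounded. Moreover $\dim Z\le n$ by \cite[\S2.1]{CL}.

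It suffices to prove the conclusion of Lemma \ref{lem:deadend} for $Z$, since this gives $L_\infty(S)>0$ on $Z$, contrary to Theorem \ref{thm:escape}(2). In place of compactness we use the Jung inequality of Caprace and Lytchak \cite[Theorem 1.3]{CL}: in a CAT(0) space of dimension at most $n$, a set of diameter $D$ has circumradius at most $D\sqrt{n/(2n+2)}$.

Let $C$ be the completed tangent cone of $Z$ at $x$. It is a complete CAT(0) space of dimension at most $n$, since it embeds isometrically in an ultralimit of rescalings of $Z$. For $u,v\in C$ write
\[
 \langle u,v\rangle=\|u\|\,\|v\|\cos\angle(u,v)=\tfrac12\bigl(\|u\|^2+\|v\|^2-d(u,v)^2\bigr).
\]
The function $\langle\cdot,v\rangle$ is concave, being $-\|v\|$ times a Busemann function. Let $u_h\in C$ be the vector of length $|h|$ pointing to $hx$. By Lemma \ref{lem:barycenter}, $V$ is minimal at $x$. The first variation formula \cite[II.3.6]{BH} and dominated convergence therefore give
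\begin{equation}\label{eq:balance}
 \sum_{h\in\Gamma}\mu(h)\langle u,u_h\rangle\le0\qquad\text{for all }u\in C .
\end{equation}

If the conclusion of Lemma \ref{lem:deadend} fails, there are orbit points $z_k$ satisfying \eqref{eq:deadend}, with $R_k\to\infty$. Let $v_k$ be the unit vector pointing to $z_k$. Angle comparison gives $d(z_k,hx)\ge R_k-\langle v_k,u_h\rangle$, so
\begin{equation}\label{eq:acute}
 \liminf_{k\to\infty}\,\langle v_k,u_h\rangle\ge0\qquad\text{for all }h\in\Gamma .
\end{equation}
Each $v_l$ is a positive multiple of some $u_h$. Passing to a subsequence, we may thus assume that $\langle v_k,v_l\rangle\ge-1/(2n)$ for all $k,l$. The set $\{v_k\}$ then has diameter at most $\sqrt{2+1/n}$, hence circumradius less than $1$.

By \eqref{eq:CN} the continuous function $\limsup_kd(\cdot,v_k)^2$ is uniformly convex, so it has a unique minimizer $u\in C$. The minimum is less than $1$, and so $\langle u,v_k\rangle>0$ for large $k$. A closed convex set containing all but finitely many $v_k$ contains $u$, because projection onto it does not increase the distances to those $v_k$. By \eqref{eq:acute}, this applies to $\{\langle\cdot,u_h\rangle\ge-\varepsilon\}$ for every $h$ and every $\varepsilon>0$. Thus $\langle u,u_h\rangle\ge0$ for all $h$, with strict inequality for some $h$. This contradicts \eqref{eq:balance}. \qed

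\end{document}
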